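\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{{\bf $\chi$-dependence of moduli spaces of one dimensional
sheaves on projective spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{exam}[thm]{Example}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Ker}{\mathop{\rm Ker}\nolimits}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Bousseau and Maulik-Shen, the Betti numbers of the
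moduli space of stable sheaves on $\PP^2$ with Hilbert polynomial
$dm+\chi$ do not depend on the integer $\chi$ coprime to $d$.
We show that this $\chi$-independence does not extend to $\PP^3$.
In degree five, the first case which is not decided by twisting and
duality, the topological Euler numbers for $\chi=1$ and $\chi=2$
differ modulo four. We also show that $\chi$-independence over the
Chow variety of $\PP^n$ holds if and only if $n\le 2$, and that for
$n\ge 4$ the Euler numbers of the fibers determine $\chi$ modulo $d$
up to sign.
\end{abstract}

\section{Introduction}
Moduli spaces of one dimensional sheaves on the projective plane with
the same degree and different holomorphic Euler characteristics are
usually not isomorphic, and yet they have the same Betti numbers.
In this paper we decide whether the same phenomenon occurs for sheaves
on space curves. The answer is negative, already for Euler numbers and
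already on $\PP^3$. The proof does not need a description of the
moduli spaces. It localizes the problem to two one cycles, over which
the relevant sheaves can be listed by hand.

\subsection{Motivation}
We work over $\CC$. For coprime integers $d\ge 1$ and $\chi$, let
\begin{align*}
M_{d,\chi}(\PP^n)
\end{align*}
be the moduli space of stable sheaves $F$ on $\PP^n$ with
$\chi(F(m))=dm+\chi$. It is a projective scheme~\cite{Sim2}.
For an effective one cycle $\gamma$ of degree $d$, we write
\begin{align*}
M_{\chi}(\gamma)\subset M_{d,\chi}(\PP^n)
\end{align*}
for the closed subset of sheaves with fundamental cycle $\gamma$.
The topological Euler number is denoted by $e(\ast)$.

Tensoring with $\oO(1)$ replaces $\chi$ by $\chi+d$. The duality
$F\mapsto \mathcal{E}xt^{n-1}(F,\omega_{\PP^n})$ replaces $\chi$ by
$-\chi$, see~\cite{Mai}. Both operations give isomorphisms of moduli
spaces preserving the fundamental cycle. We consider the following
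question.

\begin{ques}\label{ques}
Let $\chi$ and $\chi'$ be coprime to $d$.

(i) Do $M_{d,\chi}(\PP^n)$ and $M_{d,\chi'}(\PP^n)$ have the same
Betti numbers, or at least the same Euler number?

(ii) Do we have $e(M_{\chi}(\gamma))=e(M_{\chi'}(\gamma))$ for every
one cycle $\gamma$ of degree $d$?
\end{ques}

For $n=2$, part (i) was answered affirmatively by Bousseau~\cite{Bou}.
Maulik and Shen~\cite{MS} proved that the derived direct images of the
constant sheaves $\mathbb{Q}$ to the linear system
$\lvert\oO_{\PP^2}(d)\rvert$ are isomorphic, which also gives (ii).
For arbitrary $n$, the two symmetries above settle all degrees
$d\le 4$. So the first open case is
\begin{align}\label{first}
n=3,\quad d=5,\quad \chi=1,\quad \chi'=2.
\end{align}

\subsection{Sheaves on $\PP^3$}
Our main result answers both parts of Question~\ref{ques} in the case
(\ref{first}).

\begin{thm}{\bf [Theorem~\ref{thm:line}, Theorem~\ref{thm:P3}]}
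\label{intro:A}
We have
\begin{align*}
e(M_{5,1}(\PP^3))\equiv 2 \pmod 4,\qquad
e(M_{5,2}(\PP^3))\equiv 0 \pmod 4.
\end{align*}
For a line $L\subset\PP^3$, the number $e(M_1(5L))$ is even and the
number $e(M_2(5L))$ is odd.
\end{thm}

In particular the two moduli spaces have different Betti numbers,
different Hodge-Deligne polynomials, and different classes in the
Grothendieck ring of varieties.

\subsection{Higher dimensional projective spaces}
From dimension four on, we can answer Question~\ref{ques} (ii) in
every degree.

\begin{thm}{\bf [Theorem~\ref{thm:local}]}\label{intro:B}
Suppose that $n\ge 4$ and that $\chi,\chi'$ are coprime to $d$. Then
$e(M_{\chi}(\gamma))=e(M_{\chi'}(\gamma))$ holds for all one cycles
$\gamma$ of degree $d$ on $\PP^n$ if and only if
$\chi\equiv\pm\chi' \pmod d$.
\end{thm}

Thus (ii) holds in all degrees if and only if $n\le 2$. Concerning
(i), we have the following.

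\begin{thm}{\bf [Theorem~\ref{thm:almost}, Theorem~\ref{thm:dim}]}
\label{intro:C}
(i) We have $e(M_{5,1}(\PP^n))\neq e(M_{5,2}(\PP^n))$ for all
$n\ge 3$, with at most two exceptions.

(ii) Let $d\ge 5$ be odd, and let $\chi$ be coprime to $d$ with
$\chi\not\equiv\pm(d-1)/2 \pmod d$. Then for $n\gg 0$ we have
\begin{align*}
\dim M_{d,\chi}(\PP^n)<\dim M_{d,(d-1)/2}(\PP^n).
\end{align*}
\end{thm}

We point out what is not proved here. On $\PP^3$ we treat only degree
five, and we obtain congruences rather than the Euler numbers
themselves. We do not compare the intersection cohomology groups in
the case (\ref{first}). We also do not know whether the exceptions
allowed in Theorem~\ref{intro:C} (i) occur.

\subsection{Relation to existing works}
The $\chi$-independence on $\PP^2$ is an instance of Toda's conjecture
on Gopakumar-Vafa invariants of Calabi-Yau 3-folds~\cite{TodGV}. For
symplectic surfaces it is studied by Davison, Hennecart, Kinjo,
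Schiffmann and Vasserot~\cite{DHKSV}. That conjecture makes no
prediction for $\PP^3$. Question~\ref{ques} is the direct extension of
the planar theorem, and we do not attribute it to anyone as a
conjecture. The moduli spaces on $\PP^3$ are described in degree three
by Freiermuth and Trautmann~\cite{FT}, and in degree four by Choi,
Chung and Maican~\cite{CCM}. We are not aware of an earlier comparison
in degree five.

Two other kinds of $\chi$-dependence are known. The cohomology
\textit{ring} of $M_{d,\chi}(\PP^2)$ depends on $\chi$, by Lim,
Moreira and Pi~\cite{LMP}. The Betti numbers of moduli spaces of
stable bundles on a fixed curve of higher genus depend on the degree,
by Harder and Narasimhan~\cite{HN}.

The tools we use are known. Torus fixed sheaves on toric varieties are
studied by Kool~\cite{Kool}, and the description of fixed Higgs
bundles by gradings is due to Hitchin~\cite{Hit} and
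Simpson~\cite{Sim1}. The use of the Jacobian action to compute Euler
numbers goes back to Beauville~\cite{Bea}. Comparing different values
of $\chi$ one cycle at a time, with the help of this action, is a
strategy of Toda~\cite[Section~4]{Tod}. In Section~\ref{sec:higher} we
use the correspondence of Gelfand-MacPherson~\cite{GM} between
subspaces and point configurations, and Schur's theorem on commuting
matrices~\cite{Sch}, \cite{Jac}.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} describes sheaves on multiple lines and on
curves with transversal branches. Theorem~\ref{intro:A} is proved in
Section~\ref{sec:P3}. Theorems~\ref{intro:B} and~\ref{intro:C} are
proved in Section~\ref{sec:higher}.

\section{Stable sheaves and group actions}\label{sec:prelim}
In this section we collect the elementary facts on which our
computations rest.

\subsection{Stability and Euler numbers}
The slope of a sheaf with Hilbert polynomial $dm+\chi$ is $\chi/d$.
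A pure one dimensional sheaf is \textit{stable} if all of its non-zero
proper subsheaves have smaller slope. It suffices to test saturated
subsheaves. A stable sheaf has only scalar endomorphisms, so it is
indecomposable and its support is connected.

Euler numbers are taken with compact supports. They are additive over
constructible decompositions and are preserved by bijective morphisms.
We use the following standard facts for a quasi-projective scheme $Z$.
\begin{itemize}
\item If an algebraic torus $T$ acts on $Z$, then $e(Z)=e(Z^T)$.
\item If a finite group $G$ acts on $Z$, then the union of the orbits
of cardinality $k$ has Euler number divisible by $k$. In particular
$e(Z)\equiv e(Z^G) \pmod 2$ when $G$ is a $2$-group.
\end{itemize}

Suppose that a torus $T$ acts on $\PP^n$ and fixes the isomorphism
class of a stable sheaf $F$. The pairs consisting of $t\in T$ and an
isomorphism $F\cong t^{\ast}F$ form an extension of $T$ by
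$\Aut(F)=\CC^{\ast}$. This extension is a torus, hence it splits. So
$F$ has a $T$-equivariant structure, unique up to a character of $T$.

\subsection{Sheaves on multiple lines}\label{subsec:line}
Let $x_0,\dots,x_n$ be the coordinates of $\PP^n$, and let $L$ be the
line $x_2=\cdots=x_n=0$. The projection $\pi=(x_0:x_1)$ identifies the
complement of $\{x_0=x_1=0\}$ with the total space of
$\oO_L(1)^{\oplus(n-1)}$. Setting $E=\pi_{\ast}F$, we identify pure
sheaves $F$ with cycle $dL$ with data
\begin{align}\label{higgs}
(E,\phi_2,\dots,\phi_n),\qquad \phi_i\colon E\to E(1).
\end{align}
Here $E$ is a vector bundle of rank $d$ on $L$, and the maps $\phi_i$,
given by multiplication by $x_i$, commute and are nilpotent.
Subsheaves of $F$ correspond to subsheaves of $E$ invariant under all
the $\phi_i$, and $\chi(F)=\deg E+d$. Hence $F$ is stable if and only
if every non-zero proper invariant subbundle has slope less than
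$\deg E/d$.

Assume that $d\ge 2$ and that $\deg E$ is coprime to $d$. After a
twist we may suppose that
\begin{align}\label{normal}
0<\deg E<d.
\end{align}
We record how stability will be used.

\begin{lem}\label{lem:sign}
Let (\ref{higgs}) be stable and satisfy (\ref{normal}). Then an
invariant subsheaf of rank one has degree $\le 0$, and a line bundle
which is the quotient of $E$ by an invariant subsheaf has degree
$\ge 1$.
\end{lem}
\begin{proof}
The slope of $E$ lies strictly between $0$ and $1$.
\end{proof}

The torus $(\CC^{\ast})^{n-1}$ acts by rescaling $x_2,\dots,x_n$. A
stable object (\ref{higgs}) is fixed if and only if $E$ has a
$\ZZ^{n-1}$-grading in which the degrees of the $\phi_i$ are the
standard basis vectors. This grading is unique up to a shift. The
stability of a graded object can be tested on graded subbundles.
Indeed, stability and semistability agree by coprimality, and the
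maximal destabilizing subsheaf is unique, hence graded.

\subsection{Sheaves on curves with transversal branches}
\label{subsec:axes}
Let $Y=C_1\cup\cdots\cup C_N\subset\PP^n$ be a reduced curve whose
components are smooth and rational. Assume that at each singular point
$p$ the tangent directions of the branches are linearly independent.
Then the maximal ideal $\mathfrak{m}_p$ is the direct sum of the
maximal ideals of the branches.

A pure sheaf $F$ with cycle $Y$ is an $\oO_Y$-module. Let $L_i$ be the
line bundle $F|_{C_i}$ modulo torsion. We have
$F\subset\widetilde{F}=\bigoplus_i L_i$, and
$\mathfrak{m}_p\widetilde{F}=\mathfrak{m}_pF$ near $p$. Therefore $F$
is given by the line bundles $L_i$ together with subspaces
\begin{align}\label{Up}
U_p\subset\bigoplus_{p\in C_i}L_i|_p,
\end{align}
one for each singular point, which surject onto every summand. The
sheaf $F$ consists of the sections of $\widetilde{F}$ whose value at
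each $p$ lies in $U_p$. Two such data with the same $L_i$ give
isomorphic sheaves if and only if they differ by rescalings of the
$L_i$. The saturated subsheaves of $F$ are
\begin{align*}
F_I=F\cap\bigoplus_{i\in I}L_i,\qquad I\subset\{1,\dots,N\}.
\end{align*}

\section{Sheaves of degree five on $\PP^3$}\label{sec:P3}
In this section $n=3$, $d=5$ and $1\le\chi\le 4$. Let $p_0,\dots,p_3$
be the coordinate points, and let $L_{ij}$ be the line through $p_i$
and $p_j$. We set
\begin{align*}
L=L_{01},\qquad \Gamma=L_{01}+L_{02}+L_{03}+L_{12}+L_{13}.
\end{align*}
Let $T$ be the diagonal torus. The symmetric group on $\{0,1,2,3\}$
permutes the coordinates and normalizes $T$. We denote by $V$ the
subgroup of order four generated by the transpositions $(01)$ and
$(23)$. It preserves $L$ and $\Gamma$.

\subsection{Reduction to two one cycles}

\begin{prop}\label{prop:mod4}
We have
\begin{align*}
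e(M_{5,\chi}(\PP^3))\equiv
2e(M_{\chi}(5L))+2e(M_{\chi}(\Gamma)) \pmod 4.
\end{align*}
\end{prop}
\begin{proof}
Set $Z=M_{5,\chi}(\PP^3)^T$. Let $G\supset V$ be the dihedral group of
order eight preserving the partition $\{0,1\}\sqcup\{2,3\}$. Modulo
four, only the points of $Z$ whose stabilizer $H\subset G$ has index
at most two contribute to $e(Z)$.

Let $F$ be such a point. Its cycle is $T$-invariant, so it has the
form $\sum a_{ij}L_{ij}$ with $\sum a_{ij}=5$. The group $H$ contains
all squares in $G$, and in particular $(0213)^2=(01)(23)$. Hence
$a_{02}=a_{13}$ and $a_{03}=a_{12}$. It follows that $a_{01}+a_{23}$
is odd, so $a_{01}\neq a_{23}$. Every element of $G\setminus V$
exchanges $L_{01}$ and $L_{23}$. Therefore $H=V$, and we obtain
\begin{align*}
e(Z)\equiv e(Z^V) \pmod 4.
\end{align*}

For a point of $Z^V$, the four numbers $a_{02},a_{03},a_{12},a_{13}$
have a common value, which is $0$ or $1$. If it is $0$, the cycle is
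$5L_{01}$ or $5L_{23}$, because the support is connected. If it is
$1$, the cycle is $\Gamma$ or $\Gamma-L_{01}+L_{23}$. In both cases an
element of $G\setminus V$ exchanges the two possibilities. Thus
\begin{align*}
e(Z^V)=2e\left((M_{\chi}(5L)^T)^V\right)
+2e\left((M_{\chi}(\Gamma)^T)^V\right).
\end{align*}
Taking fixed points of $T$, and then of the $2$-group $V$, does not
change the parity of an Euler number. This gives the assertion.
\end{proof}

\subsection{The reduced cycle}

\begin{prop}\label{prop:Gamma}
The number $e(M_{\chi}(\Gamma))$ is odd for every $\chi$.
\end{prop}
\begin{proof}
We use the description in Subsection~\ref{subsec:axes}. The curve
$\Gamma$ has triple points at $p_0,p_1$ and nodes at $p_2,p_3$. We
call the four components other than $L$ the outer lines.

The torus $J=(\CC^{\ast})^{3+3+2+2}$ acts on $M_{\chi}(\Gamma)$ by
rescaling the summands in (\ref{Up}), independently at the four
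singular points. This is the action by tensor product with line
bundles of multidegree zero. It has finitely many orbits, since the
degrees of the $L_i$ are bounded and the subspaces of $\CC^2$ or
$\CC^3$ form finitely many orbits under the diagonal torus. So
$e(M_{\chi}(\Gamma))$ is the number of $J$-fixed points. The group $V$
permutes these points. It is enough to show that exactly one of them
is $V$-invariant.

Let $F$ be a $V$-invariant stable sheaf with cycle $\Gamma$. If
$U_{p_0}$ contained the summand belonging to $L$, then so would
$U_{p_1}$ by symmetry, and $F$ would be decomposable. So there are two
possibilities.
\begin{itemize}
\item $U_{p_0}$ is a line. It surjects onto every summand, so it is
spanned by a vector with three non-zero coordinates.
\item $U_{p_0}$ is a plane. Its equation involves the coordinate
belonging to $L$. It involves a second coordinate by surjectivity, and
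hence all three by invariance under $(23)$.
\end{itemize}
The space $U_{p_1}$ is of the same type. We write $u\in\{1,2\}$ for
their common dimension.

In both cases the only diagonal matrices preserving $U_{p_0}$ are
scalars, and likewise at $p_1$. So a rescaling of the five line
bundles which preserves both spaces is an overall scalar. If $U_{p_2}$
or $U_{p_3}$ is a line, then rescaling one of its coordinates
therefore changes the isomorphism class of $F$. Hence a $J$-fixed $F$
has $U_{p_2}=U_{p_3}=\CC^2$. Conversely, under this condition any
rescaling at $p_0$ and $p_1$ is undone by rescaling the line bundles
on the outer lines. So $F$ is $J$-fixed. It is determined by $u$,
$\chi$ and the common degree $b$ of the line bundles on the outer
lines, and every sheaf of this form is $V$-invariant.

It remains to impose stability. Each saturated subsheaf is supported
on outer lines, or else its quotient is. Such a subsheaf or quotient
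is the direct sum of a part on $L_{02}\cup L_{03}$ and a part on
$L_{12}\cup L_{13}$. So it suffices to test one outer line, and the
pair $L_{02}\cup L_{03}$. On one line, the subsheaf and the quotient
have holomorphic Euler characteristics $b$ and $b+1$. On the pair,
they have $2b+u-1$ and $2b+u$. Thus $F$ is stable if and only if
\begin{align*}
b<\frac{\chi}{5}<b+1,\qquad 2b+u-1<\frac{2\chi}{5}<2b+u.
\end{align*}
There is exactly one solution $(b,u)$.
\end{proof}

\subsection{Symmetric sheaves on the quintuple line}
\label{subsec:sym}
By Subsection~\ref{subsec:line} and a twist, $M_{\chi}(5L)$ is
identified with the space of stable nilpotent triples
\begin{align*}
(E,\phi,\psi),\qquad \rk E=5,\quad \deg E=\chi,\quad
\phi\psi=\psi\phi.
\end{align*}
Let $\Sigma_{\chi}$ be the locus fixed both by the rescalings of
$\phi$ and $\psi$, and by the involution which exchanges $\phi$ and
$\psi$. Then
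\begin{align}\label{parity}
e(M_{\chi}(5L))\equiv e(\Sigma_{\chi}) \pmod 2.
\end{align}

A point of $\Sigma_{\chi}$ has a grading
\begin{align*}
E=\bigoplus_{i,j\in\ZZ}E_{i,j},\qquad
\phi\colon E_{i,j}\to E_{i+1,j}(1),\quad
\psi\colon E_{i,j}\to E_{i,j+1}(1).
\end{align*}
There is also an automorphism $\sigma$ of $E$ with
$\sigma\phi=\psi\sigma$ and $\sigma\psi=\phi\sigma$. Its square is a
scalar, so we may assume that $\sigma^2=1$. Since the grading is
unique up to a shift, we have $\sigma(E_{i,j})=E_{j+a,i+a'}$ for some
integers $a,a'$, and $\sigma^2=1$ gives $a'=-a$. After shifting the
first index we have
\begin{align*}
\sigma(E_{i,j})=E_{j,i}.
\end{align*}
We are still free to shift the grading by multiples of $(1,1)$.

The triple is indecomposable. Hence the non-zero pieces $E_{i,j}$,
joined by the non-zero components of $\phi$ and $\psi$, form a
connected graph. We set
\begin{align*}
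E_{>}=\bigoplus_{i>j}E_{i,j}.
\end{align*}
If $E_{>}=0$, then $\phi=\psi=0$ and the triple is a sum of line
bundles. So the rank of $E_{>}$ is $1$ or $2$.

Suppose that $\rk E_{>}=2$. The diagonal part is then a single line
bundle, which we place at $(0,0)$. By connectedness, one of the maps
\begin{align}\label{two}
\phi\colon E_{0,0}\to E_{1,0}(1),\qquad
\psi\colon E_{0,-1}\to E_{0,0}(1)
\end{align}
is non-zero. If both were non-zero, then $E_{1,0}$ and $E_{0,-1}$
would be line bundles and $E_{1,-1}$ would vanish. On $E_{0,-1}$ we
would have $\phi\psi\neq 0$ and $\psi\phi=0$, which is impossible. So
exactly one of the maps (\ref{two}) is non-zero.

Suppose that $\rk E_{>}=1$. By connectedness, after a shift we have
$E_{>}=E_{1,0}$, and the diagonal part is $E_{0,0}\oplus E_{1,1}$, of
total rank three.

\begin{defi}
A point of $\Sigma_{\chi}$ is called positive if either $\rk E_{>}=2$
and the first map in (\ref{two}) is non-zero, or $\rk E_{>}=1$ and
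$\rk E_{0,0}\ge 2$. We denote the set of positive points by
$\Sigma_{\chi}^{+}$.
\end{defi}

The duality $(E,\phi,\psi)\mapsto(E^{\vee}(1),\phi^{\vee},\psi^{\vee})$
preserves stability, replaces the degree $\chi$ by $5-\chi$, and
reverses the grading. It exchanges the positive points with the other
ones. Therefore
\begin{align}\label{dual}
e(\Sigma_{\chi})=e(\Sigma_{\chi}^{+})+e(\Sigma_{5-\chi}^{+}).
\end{align}

\subsection{Classification of positive points}

\begin{lem}\label{lem:rank2}
The positive points with $\rk E_{>}=2$ are parameterized by $\PP^1$ if
$\chi=1$, by the empty set if $\chi=2$, by the disjoint union of
$\PP^1$ and a point if $\chi=3$, and by a point if $\chi=4$.
\end{lem}
\begin{proof}
Set $D=E_{0,0}$ and $P=E_{1,0}$. The line bundle $D$ is a quotient of
the triple, so $\deg D\ge 1$ by Lemma~\ref{lem:sign}. The neighbors of
$(1,0)$ in the region $i>j$ are $(1,-1)$ and $(2,0)$. By connectedness
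there are three cases.

\textit{Case 1: $P$ has rank two.}
Both $\phi$ and $\psi$ vanish on $P$, so $P$ is a sum of line bundles
of degree $\le 0$. The non-zero map $D(-1)\to P$ forces
$D(-1)\cong\oO_L$, and it is a split injection. A complement to its
image is a direct summand of the triple. So this case does not occur.

\textit{Case 2: $P$ and $R=E_{1,-1}$ are line bundles.}
Write $P'=\sigma(P)$ and $R'=\sigma(R)$. Omitting the twists, the
non-zero maps are
\begin{align*}
R\stackrel{\psi}{\longrightarrow}P\stackrel{\phi}{\longleftarrow}D
\stackrel{\psi}{\longrightarrow}P'\stackrel{\phi}{\longleftarrow}R'.
\end{align*}
By Lemma~\ref{lem:sign} we have $\deg P\le 0$ and $\deg R\ge 1$. Both
$\deg D$ and $\deg R$ are at most $\deg P+1$. Hence $\deg P=0$,
$\deg D=\deg R=1$ and $\chi=3$. The four maps are non-zero constants,
so the triple is unique up to isomorphism.

This triple is stable. Indeed, a proper graded invariant subbundle
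contains $k\le 2$ of the pieces $R,D,R'$. It then contains at least
$k$ of the pieces $P,P'$. So its slope is at most $1/2<3/5$.

\textit{Case 3: $P$ and $R=E_{2,0}$ are line bundles.}
With the same notation, the non-zero maps are
\begin{align*}
R\stackrel{\phi}{\longleftarrow}P\stackrel{\phi}{\longleftarrow}D
\stackrel{\psi}{\longrightarrow}P'\stackrel{\psi}{\longrightarrow}R'.
\end{align*}
Here $\phi\psi=\psi\phi=0$ holds automatically. Set $p=\deg P$ and
$r=\deg R$, so that $\deg D=\chi-2p-2r$. The zero divisors of
$D\to P(1)$ and $P\to R(1)$ have degrees
\begin{align*}
m_1=3p+2r+1-\chi\ge 0,\qquad m_2=r+1-p\ge 0.
\end{align*}
By symmetry, the other two maps have the same zero divisors. For fixed
$p$ and $r$, these two divisors can be chosen freely and determine the
triple. So we obtain the parameter space $\PP^{m_1}\times\PP^{m_2}$.

A proper graded invariant subbundle does not contain $D$. It is the
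sum of one of $0,R,P\oplus R$ and one of $0,R',P'\oplus R'$. So the
stability condition is
\begin{align*}
r\le 0,\qquad p+r<2\chi/5.
\end{align*}
Since $0\le m_1+3m_2=5r+4-\chi$, we have $r=0$. The remaining
conditions are $\chi-1\le 3p$, $p\le 1$ and $p<2\chi/5$. Their
solutions are as follows.
\begin{align*}
\begin{array}{c|cccc}
\chi & 1 & 2 & 3 & 4\\ \hline
p & 0 & \mbox{none} & 1 & 1\\
(m_1,m_2) & (0,1) & \mbox{none} & (1,0) & (0,0)
\end{array}
\end{align*}
Adding the point found in Case 2, we obtain the assertion.
\end{proof}

\begin{lem}\label{lem:rank1}
There is exactly one positive point with $\rk E_{>}=1$ if $\chi=4$,
and there is none if $\chi\neq 4$.
\end{lem}
\begin{proof}
Set $A=E_{0,0}$, $B=E_{1,0}$, $B'=E_{0,1}$ and $C=E_{1,1}$. Every
quotient of $A$ is a quotient of the triple. So $A$ is a sum of line
bundles of degree $\ge 1$.

Suppose that $\rk A=3$, so that $C=0$. Then $B$ and $B'$ are invariant
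and have degree $\le 0$. The map
\begin{align*}
(\phi,\psi)\colon H^0(A(-1))\to H^0(B\oplus B')
\end{align*}
has a source of dimension at least three and a target of dimension at
most two. A non-zero element of its kernel gives an invariant subsheaf
isomorphic to $\oO_L(1)$. This contradicts Lemma~\ref{lem:sign}.

Hence $\rk A=2$ and $\rk C=1$. Replacing $\sigma$ by $-\sigma$ if
necessary, we assume that $\sigma$ is the identity on $C$. We identify
$B'$ with $B$ through $\sigma$. Then $\psi|_B$ and $\phi|_{B'}$ are
the same map $g\colon B\to C(1)$. It is non-zero by connectedness,
hence injective. The relation $\phi\psi=\psi\phi$ now shows that
$\phi|_A$ and $\psi|_A$ are the same map $f\colon A\to B(1)$, which is
also non-zero.

The line bundles $K=\Ker f$ and $C$ are invariant, so they have degree
$\le 0$. We obtain
\begin{align*}
2\le\deg A\le\deg K+\deg B+1\le\deg K+\deg C+2\le 2.
\end{align*}
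All of these inequalities are equalities. Therefore
\begin{align*}
A\cong\oO_L(1)^{\oplus 2},\quad B\cong\oO_L(1),\quad
C\cong K\cong\oO_L,\quad \chi=4,
\end{align*}
and $f$ is surjective. A surjection
$\oO_L(1)^{\oplus 2}\to\oO_L(2)$ is a basis of $H^0(\oO_L(1))$, so it
is unique up to $\Aut(A)$. Thus the triple is unique up to
isomorphism.

Conversely, these data define a graded triple which is symmetric in
$\phi$ and $\psi$. Let $E'$ be a non-zero proper graded invariant
subbundle. If $E'\cap A\not\subset K$, then $E'$ contains $B$, $B'$
and $C$. So $E/E'$ is a quotient line bundle of $A$, of degree at
least $1>4/5$. If $E'\cap A\subset K$, then $E'$ is a sum of some of
$K,B,B',C$, and it contains $C$ whenever it contains $B$ or $B'$. Its
slope is then at most $2/3<4/5$. So the triple is stable.
\end{proof}

\subsection{The congruences}

\begin{thm}\label{thm:line}
The number $e(M_1(5L))$ is even, and $e(M_2(5L))$ is odd.
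\end{thm}
\begin{proof}
By Lemma~\ref{lem:rank2} and Lemma~\ref{lem:rank1}, we have
\begin{align*}
e(\Sigma_1^{+})=2,\quad e(\Sigma_2^{+})=0,\quad
e(\Sigma_3^{+})=3,\quad e(\Sigma_4^{+})=2.
\end{align*}
Then (\ref{dual}) gives $e(\Sigma_1)=4$ and $e(\Sigma_2)=3$. We
conclude by (\ref{parity}).
\end{proof}

\begin{thm}\label{thm:P3}
We have $e(M_{5,1}(\PP^3))\equiv 2$ and $e(M_{5,2}(\PP^3))\equiv 0$
modulo four.
\end{thm}
\begin{proof}
Substitute Proposition~\ref{prop:Gamma} and Theorem~\ref{thm:line}
into Proposition~\ref{prop:mod4}.
\end{proof}

\section{Sheaves on higher dimensional projective spaces}
\label{sec:higher}
In this section $d$ is arbitrary and $\chi$ is coprime to $d$.

\subsection{Four branches through a point}
Let $n\ge 4$, and let $d=d_1+d_2+d_3+d_4$ with $d_i\ge 1$. We choose
smooth rational curves $C_i\subset\PP^n$ of degree $d_i$ through a
point $p$, and translate them by general projective transformations
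fixing $p$. This group is transitive on the tangent directions at $p$
and on $\PP^n\setminus\{p\}$. So the translated curves have
independent tangent directions at $p$, and by a dimension count they
do not meet elsewhere. Let $Y$ be their union. We set
\begin{align*}
w_i=\frac{\chi d_i}{d}-\left\lfloor\frac{\chi d_i}{d}\right\rfloor,
\qquad w_I=\sum_{i\in I}w_i,\qquad w=w_1+w_2+w_3+w_4.
\end{align*}
We have $w\in\{1,2,3\}$. By coprimality, $w_I$ is not an integer for
any non-empty proper subset $I$.

\begin{prop}\label{prop:four}
We have $e(M_{\chi}(Y))=2$ if $w=2$, and $e(M_{\chi}(Y))=1$ otherwise.
\end{prop}
\begin{proof}
By Subsection~\ref{subsec:axes}, a sheaf with cycle $Y$ is given by
line bundles $L_i$ and one subspace $U\subset\CC^4$. We have
\begin{align*}
\chi(F_I)=\sum_{i\in I}\deg L_i+\dim(U\cap\CC^I).
\end{align*}
If $F$ is stable, then $U$ contains no coordinate axis, because $F$ is
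indecomposable. Testing the subsheaf $L_i(-p)$ and the quotient $L_i$
gives $\deg L_i=\lfloor\chi d_i/d\rfloor$. Hence $\dim U=w$, and
stability amounts to
\begin{align}\label{Ustab}
\dim(U\cap\CC^I)<w_I
\end{align}
for all non-empty proper subsets $I$.

If $w=1$, then $U$ is spanned by a vector with four non-zero
coordinates. It is unique up to rescaling and satisfies
(\ref{Ustab}). If $w=3$, then $U$ is a hyperplane containing no axis.
It is again unique up to rescaling. It satisfies (\ref{Ustab}),
because $\dim(U\cap\CC^I)=\lvert I\rvert-1$ and
$\sum_{i\in I}(1-w_i)<1$.

If $w=2$, the four coordinates define four points of the projective
line of linear forms on $U$. Isomorphism classes of sheaves correspond
to such configurations up to projective equivalence. Condition
(\ref{Ustab}) says that the points indexed by a set $J$ may coincide
only if $w_J<1$. So no three points coincide, and for each of the
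three divisions into two pairs, exactly one pair is allowed to
coincide. Configurations of distinct points are parameterized by the
cross ratio in $\PP^1\setminus\{0,1,\infty\}$, and there are three
further configurations. The Euler number is $-1+3=2$.
\end{proof}

\begin{thm}\label{thm:local}
Let $n\ge 4$, and let $\chi,\chi'$ be coprime to $d$. We have
$e(M_{\chi}(\gamma))=e(M_{\chi'}(\gamma))$ for all $\gamma$ of degree
$d$ if and only if $\chi\equiv\pm\chi' \pmod d$.
\end{thm}
\begin{proof}
The congruence is sufficient, by twisting and duality. If it fails,
the same symmetries allow us to assume that $0<\chi<\chi'<d/2$. For
$2\le t\le d-2$, let $Y_t$ be a curve as above with
\begin{align*}
(d_1,d_2,d_3,d_4)=(1,\ t-1,\ 1,\ d-t-1).
\end{align*}
Let $\rho\in\{1,\dots,d-1\}$ be the residue of $t\chi$ modulo $d$. As
$t$ varies, $\rho$ takes each value other than $\chi$ and $d-\chi$
exactly once. We have $w_1=w_3=\chi/d$, while $w_2$ and $w_4$ are the
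fractional parts of $(\rho-\chi)/d$ and $(d-\rho-\chi)/d$. Hence $w=1$
if $\chi<\rho<d-\chi$, and $w=2$ otherwise.

By Proposition~\ref{prop:four}, the number of $t$ with
$e(M_{\chi}(Y_t))=1$ is $d-2\chi-1$. For $\chi'$ this number is
$d-2\chi'-1$. So $e(M_{\chi}(Y_t))\neq e(M_{\chi'}(Y_t))$ for some
$t$.
\end{proof}

\begin{exam}
Let $Y\subset\PP^4$ consist of a conic and three lines. Then $w=1$ for
$\chi=1$ and $w=2$ for $\chi=2$. So $M_1(Y)$ is a single point, while
$M_2(Y)$ is a curve.
\end{exam}

\subsection{Euler numbers as functions of $n$}

\begin{lem}\label{lem:poly}
There are integers $a_s(d,\chi)$, independent of $n$, such that
\begin{align*}
e(M_{d,\chi}(\PP^n))=\sum_{s=1}^{d}a_s(d,\chi)\binom{n+1}{s+1}.
\end{align*}
\end{lem}
\begin{proof}
Let $a_s(d,\chi)$ be the Euler number of the set of torus fixed points
of $M_{d,\chi}(\PP^s)$ which are not annihilated by any coordinate. We
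sort the torus fixed sheaves on $\PP^n$ by the set of coordinates
which do not annihilate them. It then suffices to show that, for a
fixed stable sheaf $F$, there are at most $d+1$ such coordinates.

The support of $F$ is a connected union of $\ell$ coordinate lines,
with multiplicities $d_1,\dots,d_{\ell}$. At most $\ell+1$ coordinates
are non-zero on this union. By purity, any other coordinate $x_k$ not
annihilating $F$ acts non-trivially on the stalk of $F$ at the generic
point of one of the lines, say the $i$-th one. This stalk is a vector
space of dimension $d_i$ over the function field of the line. It is
graded by the characters $\ZZ^{n-1}$ of the subtorus fixing the line
pointwise, and the normal coordinates shift the grading by the
standard basis vectors. The differences of the weights which occur
span a lattice of rank at most $d_i-1$. So at most $d_i-1$ normal
coordinates act non-trivially on this stalk. The total is at most
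$\ell+1+\sum_i(d_i-1)=d+1$.
\end{proof}

\begin{thm}\label{thm:almost}
The equality $e(M_{5,1}(\PP^n))=e(M_{5,2}(\PP^n))$ holds for at most
two integers $n\ge 3$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:poly}, the difference of the two sides is a
polynomial in $n$ of degree at most six, which vanishes at $n=-1$ and
$n=0$. It vanishes at $n=1$, where both spaces are empty, and at $n=2$
by~\cite{Bou}, \cite{MS}. It is not the zero polynomial, by
Theorem~\ref{thm:P3}. So it has at most two more roots.
\end{proof}

\subsection{Dimensions for large $n$}
The \textit{span} of a sheaf is the linear subspace cut out by the
linear forms which annihilate it. We bound its dimension using the
following theorem.

\begin{thm}{\bf \cite{Sch}, \cite{Jac}}\label{thm:Schur}
Let $W$ be a complex vector space of dimension $d\ge 4$. A linear
space of commuting endomorphisms of $W$ has dimension at most
$\lfloor d^2/4\rfloor+1$. If equality holds, then it is of the form
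$\CC\cdot\mathrm{id}\oplus\Hom(W/W',W')$, where $W'\subset W$ has
dimension $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$.
\end{thm}

\begin{prop}\label{prop:span}
Let $d=2k+1\ge 5$. The span of a stable sheaf with Hilbert polynomial
$dm+\chi$ has dimension at most $k(k+1)+1$. For $n\ge k(k+1)+1$, this
bound is attained if and only if $\chi\equiv\pm k \pmod d$.
\end{prop}
\begin{proof}
Let $F$ be stable with span of dimension $s$. Take a linear form $x_0$
which is a non-zero divisor on $F$, and set $W=H^0(F/x_0F(-1))$. This
space has dimension $d$. Let $x_1$ be a linear form with no zero on
the support of $F/x_0F(-1)$. For each linear form $x$, the function
$x/x_1$ acts on $W$, and these endomorphisms commute. If $x/x_1$ acts
as zero, then $x\colon F(-1)\to F$ factors through $x_0$. Since
$\End(F)=\CC$, the form $x-cx_0$ annihilates $F$ for some $c\in\CC$.
So we obtain a space of commuting endomorphisms of dimension exactly
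$s$. The bound follows from Theorem~\ref{thm:Schur}.

Suppose that equality holds. Then every $x/x_1$ has a single
eigenvalue. So a general hyperplane meets the support of $F$ in one
point, and the support is a line $L$. Write $F$ as in (\ref{higgs}),
normalized by (\ref{normal}). Taking the hyperplane $x_0=0$ to be a
fiber of $\pi$, we see that on each fiber $W$ of $E$ the maps $\phi_i$
span a space $\Hom(W/W',W')$. Hence the common kernel $E'\subset E$ of
the $\phi_i$ is a subbundle of rank $k$ or $k+1$, and we have maps
\begin{align*}
\phi_i\colon E/E'\to E'(1),
\end{align*}
which together are injective and generically surjective. By
Lemma~\ref{lem:sign}, the summands of $E'$ have degree $\le 0$ and
those of $E/E'$ have degree $\ge 1$. A non-zero component of $\phi_i$
can only go from a summand of degree one to a summand of degree zero.
It follows that $E'$ is trivial and that $E/E'$ is a sum of copies of
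$\oO_L(1)$. So $\deg E$ is $k$ or $k+1$, and
$\chi\equiv\pm k \pmod d$.

Conversely, set $E=\oO_L(1)^{\oplus k}\oplus\oO_L^{\oplus(k+1)}$. Let
the non-zero $\phi_i$ run through a basis of the
$k(k+1)$-dimensional space
\begin{align*}
\Hom\left(\oO_L(1)^{\oplus k},\ \oO_L^{\oplus(k+1)}\otimes\oO_L(1)\right),
\end{align*}
and let them be zero on the second summand. The resulting sheaf has
span of dimension $k(k+1)+1$. An invariant subbundle is either
contained in the second summand, or it contains that summand. In the
first case its slope is at most zero. In the second case, if it is
proper, it has rank $k+1+j$ with $j<k$ and degree at most $j$. So its
slope is less than $k/d$, and the sheaf is stable. Its twists and
their duals give all $\chi\equiv\pm k \pmod d$.
\end{proof}

\begin{thm}\label{thm:dim}
Let $d=2k+1\ge 5$ and $\chi\not\equiv\pm k \pmod d$. For $n\gg 0$ we
have $\dim M_{d,\chi}(\PP^n)<\dim M_{d,k}(\PP^n)$.
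\end{thm}
\begin{proof}
Let $N_s\subset M_{d,\chi}(\PP^s)$ be the open set of sheaves whose
span is $\PP^s$. The locus in $M_{d,\chi}(\PP^n)$ where the span has
dimension $s$ fibers over the Grassmannian of $s$-planes, with fiber
$N_s$. If it is not empty, its dimension is $(s+1)(n-s)+\dim N_s$. So
for $n\gg 0$, the dimension of $M_{d,\chi}(\PP^n)$ is $(s_0+1)n$ plus
a constant, where $s_0$ is the largest $s$ with $N_s\neq\emptyset$. By
Proposition~\ref{prop:span}, the number $s_0$ is strictly smaller for
$\chi$ than for $k$.
\end{proof}

\begin{rmk}
The moduli spaces are projective. So in the situation of
Theorem~\ref{thm:dim}, both their ordinary cohomology and their
intersection cohomology differ in the top degree.
\end{rmk}

\end{document}
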